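\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mt}{\widetilde M}
\newcommand{\mut}{\tilde\mu}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\begin{document}

\title[The Morse inequality for symplectic circle actions]
{On the Morse inequality for symplectic circle actions
with isolated fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hamiltonian circle action on a compact $2n$-manifold has at least $n+1$
fixed points. We prove the same bound for every symplectic circle action
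with isolated fixed points, Hamiltonian or not, provided that some fixed point
has at most $n/100$ negative weights. We also show that the numbers of negative
weights at the fixed points always fill out an interval of integers.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M^{2n},\omega)$ is a compact, connected symplectic manifold with
$n\geq 1$, and the circle acts on $M$ symplectically, with a finite, nonempty
fixed point set. Let $N$ be the number of fixed points. At a fixed point $p$
the action has $n$ nonzero integer weights. We write $\lambda(p)$ for the
number of negative ones, and call $2\lambda(p)$ the {\bf index} of $p$. The sum
of the weights is the {\bf weight sum} $c(p)$. Set
$$N_i=\#\{p : \lambda(p)=i\}\qquad\text{and}\qquad a=\min_p\lambda(p).$$

The action is Hamiltonian exactly when $a=0$ (see \cite{McD} and
\cite[Section 3]{TW}). In that case the moment map is a perfect Morse function
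\cite{Fr}, so $N_i=b_{2i}(M)$. Since the powers of $[\omega]$ do not vanish,
every $N_i$ with $0\le i\le n$ is positive, and we obtain the Morse inequality
$N\geq n+1$.

It is natural to ask how much of this survives when there is no moment map.
Tolman and Weitsman \cite{TW} showed that a semifree action is
always Hamiltonian, and pointed out that localization constrains the
fixed point data of a general action without forcing $a=0$. Non-Hamiltonian
actions with isolated fixed points were later found in dimension six by Tolman
\cite{To} and by Jang and Tolman \cite{JT}. These examples have $a=1$, and
their products with one another and with projective spaces realize every value
$1\le a\leq n/3$.

In the other direction, Kosniowski \cite{Ko2} conjectured that the number of
fixed points is bounded below by a linear function of the dimension.
The full inequality $N\geq n+1$ is known if $c_1^n\neq0$ (see
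\cite{Ha,Li}), and Pelayo and Tolman \cite{PT} proved it
when some weight sum occurs at only one fixed point. Godinho, Pelayo and Sabatini
\cite{GPS} gave lower bounds when $c_1c_{n-1}=0$. All of these results
hold for almost complex manifolds, and make no use of the class $[\omega]$.

Our main result is that the Morse inequality, with its exact constant,
persists in a range of $a$ which grows linearly with the dimension.

\begin{Theorem}\label{main}
Let the circle act symplectically, with isolated fixed points, on a compact,
connected symplectic manifold $M^{2n}$. Suppose that some fixed point has at
most $n/100$ negative weights. Then there are at least $n+1$ fixed points. If
there are exactly $n+1$, then their weight sums are distinct and
$\int_M c_1^n\neq 0$.
\end{Theorem}

The bound is attained by $P^n$. The first step of the proof is to find a
replacement for the powers of $[\omega]$. This leads to the following theorem,
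which has no hypothesis on $a$. Two consecutive values of $\lambda$ were known
to occur, as were longer runs under assumptions on the weights; see Jang
\cite{Ja1,Ja2}.

\begin{Theorem}\label{gaps}
Let the circle act symplectically on a compact, connected symplectic manifold
$M^{2n}$ with a finite, nonempty fixed point set. Then $N_i\geq1$ for every $i$
with $a\leq i\leq n-a$, and $N_i=0$ for all other $i$.
\end{Theorem}

We prove this in Section 3. On the infinite cyclic cover defined by McDuff's
circle valued moment map, the compactly supported equivariant classes give a
filtration of an $N$-dimensional vector space over a field of rational
functions. The moment map acts on this space as a differential operator, and it
raises the filtration by one.

Theorem \ref{gaps} produces $n+1-2a$ fixed points, and it remains to find the
other $2a$. If $N\leq n+1$, the filtration grows so slowly that the weight sum
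must be either nearly injective or nearly constant. The first case is covered
by the argument of Pelayo and Tolman. In the second case, the Chern number
$c_1c_{n-1}$ is positive and at most $2n^3$, but we show in Section 4 that it
is divisible by an exponentially large power of $2$. These steps are
put together in Section 5.

When $a=1$, Theorem \ref{main} requires $n\geq100$. In Section 6 we lower this
to $n\geq5$.

\begin{Theorem}\label{two}
Let the circle act symplectically, with isolated fixed points, on a compact,
connected symplectic manifold $M^{2n}$, where $n\geq5$. If some fixed point has
index two, then there are at least $n+1$ fixed points.
\end{Theorem}

That section also contains a stronger bound for manifolds with $c_1c_{n-1}=0$
(Corollary \ref{CY}).

\begin{Remark}
We do not know whether $N\geq n+1$ holds for all symplectic actions in large
dimensions. Our argument does not reach actions whose indices are all close to
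the middle, so it does not settle Kosniowski's conjecture. We have not tried to
optimize the constant $1/100$.
\end{Remark}

\section{Equivariant Cohomology}

We collect here the standard facts that we need. Cohomology has real
coefficients, and $H^*(BS^1)=\R[x]$ with $\deg x=2$. We fix an invariant almost
complex structure compatible with $\omega$, and write $c_j$ for both the
ordinary and the equivariant Chern classes. Thus $c_1|_p=c(p)x$.

Let $e_p$ be the product of the weights at $p$. Its sign is
$(-1)^{\lambda(p)}$. If $\eta$ is an equivariant class of degree $2j$, we
define the number $\eta(p)$ by $\eta|_p=\eta(p)x^j$.

\begin{Proposition}[Atiyah--Bott \cite{AB}, Berline--Vergne \cite{BV}]
\label{integration}
Let the circle act with isolated fixed points on an almost complex
$2n$-manifold, and let $\eta$ be a closed equivariant form of degree $2j$ with
compact support. Then $\sum_p\eta(p)/e_p$ is zero if $j<n$. If $j=n$, it is the
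integral of the underlying ordinary form.
\end{Proposition}

The next statement combines the fixed point formula for the $\chi_y$-genus
\cite{Ko1,Ha} with the identity of Libgober and Wood \cite{LW}; see
\cite{GS} and \cite[Proposition 2.2]{Bo}.

\begin{Proposition}\label{variance}
We have $N_i=N_{n-i}$ for all $i$, and
\begin{equation}\label{LW}
\sum_{i}N_i\Big(i-\frac n2\Big)^2=\frac{nN}{12}+\frac16\int_Mc_1c_{n-1}.
\end{equation}
\end{Proposition}

The following lemma is essentially due to Pelayo and Tolman \cite{PT}; see also
\cite{Li}.

\begin{Lemma}\label{single}
Suppose that some weight sum occurs at exactly one fixed point. Then there are
at least $n+1$ distinct weight sums. If there are exactly $n+1$, then
$\int_Mc_1^n\neq0$.
\end{Lemma}

\begin{proof}
Let $\gamma_0,\dots,\gamma_m$ be the distinct weight sums, where $\gamma_0$
occurs only once. The class $\eta=\prod_{i=1}^m(c_1-\gamma_ix)$ is nonzero at
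exactly one fixed point, so $\sum_p\eta(p)/e_p\neq0$. Now apply Proposition
\ref{integration}.
\end{proof}

All three theorems are known for Hamiltonian actions; only the equality case of
Theorem \ref{main} needs a comment. If the action is Hamiltonian and $N=n+1$,
then $N_i=1$ for $0\le i\le n$. So $b_2(M)=1$, and \eqref{LW} gives
$\int_Mc_1c_{n-1}=n(n+1)^2/2$. Hence $c_1$ is a nonzero multiple of $[\omega]$,
and $\int_Mc_1^n\neq0$. By Proposition \ref{integration}, no monic polynomial of
degree $n$ can then vanish at all the weight sums, so these are distinct.

\section{The cyclic cover: Proof of Theorem \ref{gaps}}

In this section we assume that the action is not Hamiltonian.

Let $X$ be the generating vector field. Following McDuff \cite{McD}, we perturb
$\omega$ to an invariant symplectic form with rational periods, and rescale it.
The weights and the Chern classes do not change, and there is now an invariant
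map $\mu:M\to\R/\Z$ with $d\mu=-i_X\omega$. After adding a constant, we may
assume that $0$ is a regular value. The action lifts to the cover
$$\Mt=\{(y,t)\in M\times\R : \mu(y)=t \bmod \Z\},$$
where it has the proper moment map $\mut(y,t)=t$.

For a fixed point $p$ of $M$, let $\mu_p\in(0,1)$ represent $\mu(p)$. The fixed
points of $\Mt$ are the points $p_m=(p,\mu_p+m)$ with $m\in\Z$. They are the
critical points of the Morse function $\mut$, and $p_m$ has Morse index
$2\lambda(p)$.

A compactly supported closed equivariant form $\eta$ of degree $2j$ on $\Mt$
defines a finitely supported function $q\mapsto\eta(q)$ on the fixed point set
of $\Mt$. Let $G_j$ be the real vector space of all functions obtained in this
way. It is preserved by deck transformations. Multiplying $\eta$ by $x$, by the
equivariant symplectic form, or by an equivariant first Chern form, we see that
\begin{equation}\label{raise}
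G_j\subset G_{j+1},\qquad \mut\,G_j\subset G_{j+1},\qquad c\,G_j\subset G_{j+1}.
\end{equation}

We record a finitely supported function $f$ by the Laurent polynomials
$f_p(S)=\sum_mf(p_m)S^m$. This makes $f$ an element of the $N$-dimensional
vector space
$$V=\bigoplus_{p\in M^{S^1}}\R(S)$$
over the field $\R(S)$. Let $V_j\subset V$ be the span of $G_j$ over this
field. Multiplication by $\mut$ becomes the operator
$$(Df)_p=S\frac{df_p}{dS}+\mu_pf_p ,$$
which is defined on all of $V$. It satisfies $D(\phi f)=\phi Df+S\phi'f$ for
$\phi\in\R(S)$, and it commutes with the linear operator $(cf)_p=c(p)f_p$. By
\eqref{raise},
\begin{equation}\label{raiseV}
V_j\subset V_{j+1},\qquad DV_j\subset V_{j+1},\qquad cV_j\subset V_{j+1}.
\end{equation}
Finally, $V$ carries the nondegenerate sesquilinear form
$$\langle f,g\rangle=\sum_p\frac{f_p(S^{-1})\,g_p(S)}{e_p}.$$

\begin{Lemma}\label{orth}
If $i+j<n$, then $\langle V_i,V_j\rangle=0$.
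\end{Lemma}

\begin{proof}
Let $f\in G_i$ and $g\in G_j$. The coefficient of $S^l$ in $\langle
f,g\rangle$ is $\sum_{p,m}f(p_m)g(p_{m+l})/e_p$. This is the fixed point sum of
a compactly supported closed form of degree $2(i+j)$, so it vanishes by
Proposition \ref{integration}.
\end{proof}

Part (2) of the next lemma is a version of the perfectness theorem of Braverman
and Farber \cite{BF}. We give a direct proof in the form that we need.

\begin{Lemma}\label{morse}
Let $0\leq j\leq n$.
\begin{enumerate}
\item Let $f\in G_j$ be nonzero, and let $q$ be a point of the support of $f$ at
which $\mut$ is smallest. Then $\lambda(q)\leq j$.
\item $\dim V_j=N_0+\dots+N_j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For integers $s<t$, let $W=\mut^{-1}[s,t]$. Denote its lower and upper
boundaries by $\partial_-W$ and $\partial_+W$. The equivariant cohomology
contributed by a critical point $q$ is a copy of $\R[x]$ shifted by
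$2\lambda(q)$. These contributions lie in even degrees, so all the
connecting maps vanish. It follows, as in \cite{Ki}, that
$H^*_{S^1}(W,\partial_-W)$ is a free $\R[x]$-module on classes $\tau_q$ of degree
$2\lambda(q)$, one for each fixed point $q\in W$, with
$$\tau_q(q)\neq0,\qquad \tau_q(q')=0\quad\text{if } q'\neq q \text{ and }
\mut(q')\leq\mut(q).$$

To prove (1), choose $W$ whose interior contains the support of a form defining
$f$. On $W$, the function $f$ is a linear combination of the functions
$\tau_q(\cdot)$ with $\lambda(q)\leq j$. Consider the lowest level which
contains a point $q$ with nonzero coefficient. Then $f$ vanishes below this
level, and on this level it is nonzero exactly at the points with nonzero
coefficient. This proves (1).

To prove (2), put $\nu_j=N_0+\dots+N_j$ and take $W=\mut^{-1}[0,m]$. The space
$H^{2j}_{S^1}(W,\partial_-W)$ has dimension $m\nu_j$, and its restriction to the
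fixed points is injective. In the exact sequence
$$H^{2j}_{S^1}(W,\partial W)\longrightarrow H^{2j}_{S^1}(W,\partial_-W)
\longrightarrow H^{2j}_{S^1}(\partial_+W),$$
the last term has a finite dimension $B$ which does not depend on $m$, because
$\partial_+W\cong\mu^{-1}(0)$. Classes in the first term are represented by
forms with compact support in the interior of $W$. Hence the elements of $G_j$
supported in $W$ form a real vector space of dimension at least $m\nu_j-B$.

On the other hand, $V_j$ projects injectively to some set of $\dim V_j$
coordinates of $V$, and the coordinates of a function supported in $W$ are
polynomials of degree less than $m$. Thus $m\nu_j-B\leq m\dim V_j$ for all $m$,
and so $\dim V_j\geq\nu_j$. This settles the case $j=n$. If $j<n$, then Lemma
\ref{orth} and the symmetry $N_i=N_{n-i}$ give
$$\dim V_j+\dim V_{n-1-j}\leq N=\nu_j+\nu_{n-1-j},$$
so equality holds.
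\end{proof}

For $f\in V$, let $V(f)$ be the span over $\R(S)$ of $f,Df,D^2f,\dots$. If
$D^rf$ lies in the span of the preceding vectors, then that span is preserved
by $D$. Therefore, if $r=\dim V(f)$, the vectors $f,Df,\dots,D^{r-1}f$ form a
basis of $V(f)$.

The following proposition takes the place of the fact that $[\omega]^n\neq0$.
It exploits the sign of $e_p$, as Cho and Kim \cite{CK} did for Hamiltonian
actions.

\begin{Proposition}\label{chain}
Let $f\in G_a$ be nonzero. Then $\langle f,V(f)\rangle\neq0$, and
$$\dim V(f)\geq n-2a+1.$$
\end{Proposition}

\begin{proof}
Let $t$ be the smallest value of $\mut$ on the support of $f$. Let $g$ be the
function which equals $f$ on the level $t$ and is zero elsewhere. Since $f$ has
finite support, $g=P(\mut)f$ for some real polynomial $P$. Hence $g\in V(f)$.
The constant term of $\langle f,g\rangle$ is
$$\sum_{\mut(q)=t}\frac{f(q)^2}{e_q}.$$
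By Lemma \ref{morse}(1) and the minimality of $a$, every point which
contributes to this sum has $\lambda(q)=a$. So all the nonzero terms have the
sign $(-1)^a$, and $\langle f,g\rangle\neq0$.

If $r=\dim V(f)$, then $V(f)\subset V_{a+r-1}$ by \eqref{raiseV}. Lemma
\ref{orth} now shows that $a+(a+r-1)\geq n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gaps}]
By symmetry, $N_i=0$ unless $a\leq i\leq n-a$. By Lemma \ref{morse}(2), there is
a nonzero $f\in G_a$. Suppose that $N_i=0$, where $a<i\leq n-a$. Then
$V_i=V_{i-1}$, so $D$ preserves $V_{i-1}$, and $V(f)\subset V_{i-1}$. Since
$a+(i-1)<n$, Lemma \ref{orth} gives $\langle f,V(f)\rangle=0$. This contradicts
Proposition \ref{chain}.
\end{proof}

From now on we write
$$w=n-2a+1.$$
The sum of $(i-n/2)^2$ over $a\leq i\leq n-a$ is $w(w^2-1)/12$. Thus Theorem
\ref{gaps} and equation \eqref{LW} give, for Hamiltonian and non-Hamiltonian
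actions alike,
\begin{equation}\label{bounds}
\frac{w(w^2-1)-nN}{2}\ \leq\ \int_Mc_1c_{n-1}\ \leq\ \frac32\,n^2N .
\end{equation}

\section{Divisibility of a Chern number}

In this section we use only the almost complex structure. Let $v$ denote the
$2$-adic valuation, with $v(0)=\infty$.

\begin{Proposition}\label{divide}
Suppose that the weight sum is constant outside a set of $u$ fixed points. Then
$$v\Big(\int_Mc_1c_{n-1}\Big)\ \geq\ \frac{13}{16}(n-1)-18u .$$
\end{Proposition}

The method, which goes back to Adams and to Adams and Atiyah \cite{Ad,AA}, is to
bound the denominators of the Chern character by means of Adams operations. It
is effective here because the ideal generated by $c_1$ occupies few degrees.

Let $A=\bigoplus_{j=0}^nA_j$ be the ring of rational polynomials in the ordinary
Chern classes of $M$, modulo the polynomials $P$ such that $\int_MPP'=0$ for
every such polynomial $P'$. In this section degrees are complex degrees, so that
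$c_j\in A_j$. Let $J=c_1A$ and $J_j=J\cap A_j$, and put
$$\cD=\{j : J_j\neq0\}.$$

\begin{Lemma}\label{few}
Under the hypothesis of Proposition \ref{divide}, the set $\cD$ has at most $u$
elements.
\end{Lemma}

\begin{proof}
Suppose that $c=\gamma$ outside a set $U$ of $u$ fixed points, and put
$\theta=c_1-\gamma x$. For $j\geq1$, let $E_j\subset\Q^U$ be the space of
functions $p\mapsto(\theta P)(p)$, where $P$ is a homogeneous polynomial of
degree $j-1$ in $x$ and the equivariant Chern classes. Put $E_0=0$. These spaces
increase with $j$, so $E_j\neq E_{j-1}$ for at most $u$ values of $j$.

Suppose that $E_j=E_{j-1}$, where $j\leq n$. Let $P$ and $P'$ be Chern
polynomials of degrees $j-1$ and $n-j$. Then $\theta PP'$ has the same values at
the fixed points as an equivariant class of degree $n-1$. By Proposition
\ref{integration}, $\int_Mc_1PP'=0$. Thus $J_j=0$.
\end{proof}

Let $R\subset A$ be the image under the Chern character of the subring of $K(M)$
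generated by the exterior powers of $TM$. The Adams operation $\psi=\psi^3$ acts
on $A_j$ as multiplication by $3^j$, and it preserves both $R$ and $J$. By the
index theorem \cite{AS}, $\int_Mh\td(M)\in\Z$ for every $h\in R$.

Call an element $y\in J_d$ {\bf integral} if some element of $R\cap J$ equals
$y$ plus terms of higher degree. For example, $c_1$ is integral, since
$e^{c_1}-1\in R\cap J$. If $y\in J_n$ is integral, then $\int_My\in\Z$. Write
$\ch_j\in A_j$ for the components of $\ch(TM)$.

\begin{Lemma}\label{step}
Let $y\in J_d$ be integral, and let $j\geq1$ satisfy $d+j\leq n$. Then
$Q\ch_j\,y$ is integral for some nonzero integer $Q$ with
$$v(Q)\leq 12\,\#\big(\cD\cap(d,d+j]\big)+\frac j8 .$$
\end{Lemma}

\begin{proof}
Choose $h\in R\cap J$ which equals $y$ plus terms of higher degree. The element
$$h'=\prod_{l\in\cD\cap(d,d+j]}(\psi-3^l)\,h$$
lies in $R\cap J$. It equals $Q_1y$ plus terms of degree greater than $d+j$,
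where $Q_1=\prod(3^d-3^l)$, the product being over the same values of $l$.
Therefore $(\ch(TM)-n)h'\in R\cap J$ equals
$$Q_1(\ch_1+\dots+\ch_j)\,y$$
plus terms of degree greater than $d+j$. All its nonzero components have degrees
in $\cD$. Apply to it the product of the operators $\psi-3^l$ for
$l\in\cD\cap(d,d+j)$. This shows that $Q_1Q_2\ch_j\,y$ is integral, where
$Q_2=\prod(3^{d+j}-3^l)$, the product now being over these values of $l$.

For a positive integer $t$ we have
$$v(3^t-1)\leq v(t)+2\leq 6+\max(v(t)-4,0).$$
Moreover,
$$\sum_{t=1}^j\max(v(t)-4,0)=\sum_{s\geq5}\Big\lfloor\frac{j}{2^s}\Big\rfloor
\leq\frac{j}{16}.$$
In each of $Q_1$ and $Q_2$, the differences of the exponents are distinct
integers between $1$ and $j$. So each has valuation at most
$6\,\#(\cD\cap(d,d+j])+j/16$. Take $Q=Q_1Q_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{divide}]
Let $s_j=j!\ch_j$ be the power sums of the Chern roots. Newton's formula
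expresses $c_{n-1}$ as a sum over partitions $j_1+\dots+j_t=n-1$:
$$c_{n-1}=\sum\pm\frac{s_{j_1}\cdots s_{j_t}}{j_1\cdots j_t\,\prod_jm_j!},$$
where $m_j$ is the number of parts equal to $j$. It is enough to prove the
estimate for each of the numbers
$$I=\frac{\prod_{i}(j_i-1)!}{\prod_jm_j!}\int_Mc_1\ch_{j_1}\cdots\ch_{j_t}.$$

We may assume that $I\neq0$. Then each of the $t$ distinct numbers
$1+j_1+\dots+j_i$, for $1\le i\le t$, lies in $\cD$. So $t\leq u$ by Lemma
\ref{few}. Apply Lemma \ref{step} $t$ times, starting from $y=c_1$. The
intervals $(d,d+j]$ which occur are disjoint, and therefore
$$v\Big(\int_Mc_1\ch_{j_1}\cdots\ch_{j_t}\Big)\geq-12u-\frac{n-1}{8}.$$
Next, $v(\prod m_j!)\leq t$. Finally, the binary expansion of $j-1$ contains at
most $\log_2j$ ones, and $\log_2j\leq4+j/16$. By Legendre's formula,
$$v\big((j-1)!\big)\geq j-1-\log_2j\geq\frac{15}{16}\,j-5 .$$
Adding these estimates, we obtain
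$$v(I)\geq\frac{15}{16}(n-1)-6t-12u-\frac{n-1}{8}\geq\frac{13}{16}(n-1)-18u,$$
as required.
\end{proof}

\section{Counting fixed points: Proof of Theorem \ref{main}}

By Section 2, we may assume that the action is not Hamiltonian. Thus $a\geq1$
and $n\geq100a$. We may also assume that
$$N\leq n+1=w+2a .$$
By Lemma \ref{single}, both assertions of the theorem will follow if we find a
weight sum which occurs at exactly one fixed point.

\begin{Lemma}\label{dichotomy}
Under these assumptions, one of the following holds.
\begin{enumerate}
\item Some weight sum occurs at $w-a$ or more fixed points.
\item There are at least $w-a$ distinct weight sums.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Theorem \ref{gaps}, the numbers $N_i-1$ for $a\leq i\leq n-a$ are
nonnegative. Their sum is $N-w\leq2a$, and they are symmetric about $n/2$. Since
$2a+2<n/2$, Lemma \ref{morse} gives
\begin{equation}\label{slow}
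\dim V_{2a+2}=(a+3)+\sum_{i=a}^{2a+2}(N_i-1)\leq2a+3 .
\end{equation}

Choose a nonzero $f\in G_a$, and decompose it into nonzero eigenvectors of the
operator $c$:
$$f=f^{0}+\dots+f^{m-1},\qquad cf^{i}=\gamma_if^{i},$$
where the $\gamma_i$ are distinct weight sums. Put $r_i=\dim V(f^{i})$, and
number the terms so that $r_0\geq r_1\geq\cdots$. The elements of $V(f^{i})$ are
supported on the fixed points with weight sum $\gamma_i$, so there are at least
$r_i$ such points. Since $V(f)\subset\bigoplus_iV(f^{i})$, Proposition
\ref{chain} gives $\sum r_i\geq w$. In other words, the Young diagram
$$Y=\{(i,l) : 0\leq i<m,\ 0\leq l<r_i\}$$
has at least $w$ boxes.

To each box $(i,l)\in Y$ we attach the vector
$$D^l(c-\gamma_0)\cdots(c-\gamma_{i-1})f\ \in\ V_{a+i+l}.$$
Its components in the eigenspaces of $\gamma_0,\dots,\gamma_{i-1}$ vanish, and
its component in the eigenspace of $\gamma_i$ is a nonzero multiple of
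$D^lf^{i}$. Hence these vectors are linearly independent. Let $\Delta$ be the
triangle $i+l\leq a+2$. By \eqref{slow},
\begin{equation}\label{triangle}
\#(Y\cap\Delta)\leq2a+3 .
\end{equation}

Since $w>2a+3$, the diagram $Y$ is not contained in $\Delta$. It therefore has a
box $(i,l)$ on the diagonal $i+l=a+2$. If $i$ and $l$ were both positive, then
$Y\cap\Delta$ would contain a rectangle with $(i+1)(l+1)\geq2a+4$ boxes,
contrary to \eqref{triangle}. So the only possible boxes on this diagonal are
$(0,a+2)$ and $(a+2,0)$. They cannot both belong to $Y$, for then $Y\cap\Delta$
would contain a hook with $2a+5$ boxes.

Suppose that $(0,a+2)\in Y$. Then every box of $Y$ with $i\geq1$ lies in
$\Delta$, since otherwise $Y$ would have a box with $i\geq1$ on the diagonal. The
row $i=0$ accounts for $a+3$ boxes of $Y\cap\Delta$, so by \eqref{triangle} at
most $a$ boxes of $Y$ lie outside this row. Hence $r_0\geq w-a$, which gives (1).
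If $(a+2,0)\in Y$, the same argument for the column $l=0$ shows that $m\geq
w-a$, which gives (2).
\end{proof}

We now exclude the first alternative. If it holds, the weight sum is constant
outside a set of at most
$$N-(w-a)\leq3a\leq 0.03\,n$$
fixed points. By Proposition \ref{divide},
\begin{equation}\label{lower}
v\Big(\int_Mc_1c_{n-1}\Big)\geq\frac{13}{16}(n-1)-0.54\,n\geq0.27\,n-1 .
\end{equation}
On the other hand, $w\geq0.98\,n$ and $n\geq100$, so $w(w^2-1)>n(n+1)\geq nN$.
By \eqref{bounds},
$$0<\int_Mc_1c_{n-1}\leq\frac32\,n^2(n+1)\leq2n^3 .$$
The valuation in \eqref{lower} is therefore at most $1+3\log_2n$. But
$$0.27\,n-1>1+3\log_2n\qquad\text{for all } n\geq100:$$
at $n=100$ the left side is $26$ and the right side is less than $21$, and the
difference increases from there on. This is a contradiction.

So the second alternative holds, and the number of distinct weight sums is at
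least
$$w-a=n-3a+1>\frac{n+1}{2}\geq\frac N2 .$$
One of them must occur at exactly one fixed point. This proves Theorem
\ref{main}. \qed

\section{Fixed points of index two: Proof of Theorem \ref{two}}

We first note a direct consequence of \eqref{bounds}. It applies, in
particular, whenever $c_1(M)$ is a torsion class.

\begin{Corollary}\label{CY}
Let the circle act symplectically on a compact, connected symplectic manifold
$M^{2n}$ with a finite, nonempty fixed point set. If $\int_Mc_1c_{n-1}=0$, then
$$N\geq\frac{(n-2a)(n-2a+1)(n-2a+2)}{n}.$$
In particular, $N\geq n+1$ if $n-2a\geq n^{2/3}$, and $N\geq(n-1)(n-2)$ if some
fixed point has index two.
\end{Corollary}

\begin{proof}[Proof of Theorem \ref{two}]
We may assume that the action is not Hamiltonian, so that $a=1$. Suppose that
$N\leq n$. By Lemma \ref{single}, every weight sum occurs at least twice.

By Theorem \ref{gaps}, the numbers $N_1,\dots,N_{n-1}$ are positive, so at most
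one of them exceeds $1$. Since $N_i=N_{n-i}$ and $n\geq5$, it follows that
$N_1=N_2=1$. Hence $\dim V_2=2$. Choose a nonzero $f\in G_1$. By Proposition
\ref{chain}, $\dim V(f)\geq n-1$. In particular $f$ and $Df$ are independent, so
they form a basis of $V_2$. Thus
$$cf=\alpha f+\beta Df\qquad\text{with }\alpha,\beta\in\R(S).$$

Suppose that $\beta\neq0$. Then $Df$ lies in the span of $f$ and $cf$. Since $D$
commutes with $c$, it preserves the span of $f,cf,c^2f,\dots$, and so this span
contains $V(f)$. Its dimension is at most the number of distinct weight sums,
which is at most $n/2$. This is impossible, since $n/2<n-1$.

Therefore $\beta=0$, and the weight sum is constant on the set of fixed points
$p$ with $f_p\neq0$. This set has at least $\dim V(f)\geq n-1$ elements, so at
most one fixed point lies outside it. Since no weight sum occurs only once, $c$
is constant. Then $\int_Mc_1c_{n-1}=0$, by Lemma \ref{few} with $u=0$. Corollary
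\ref{CY} now gives $N\geq(n-1)(n-2)>n$, a contradiction.
\end{proof}

\begin{Remark}
The restriction $n\geq5$ reflects the fixed point data singled out in \cite{TW}:
two points with weights $(1,1,-2)$ and $(-1,-1,2)$. These have $n=3$, $a=1$ and
$N=2$. Their product with the data of $P^1$ has $n=4$, $a=1$ and $N=4$. Both are
consistent with Theorem \ref{gaps}, and the first gives equality in Corollary
\ref{CY}.
\end{Remark}

\end{document}
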